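\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prop*}{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{war*}{Warning}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\psh}{\mathsf{Psh}}
\newcommand{\sh}{\mathsf{Sh}}
\newcommand{\alg}{\mathsf{alg}}
\newcommand{\WRInj}{\mathsf{WRInj}}
\newcommand{\sub}{\mathrm{Sub}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\Hm}{\mc H_{\mathrm{matte}}}
\newcommand{\Hf}{\mc H_{\mathrm{flat}}}

\title{Craig interpolation for subgeometric logics by compactness}
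\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Liberti and Ye's interpolation theorem concerns the fragments of geometric logic that lie between regular and coherent logic and have an \'etale classifier. We give a short proof of it. Such a fragment has either all binary disjunctions or only trivial ones, and once this is known the method of diagrams produces the interpolant directly. The coherent case is not assumed.
\end{abstract}

\maketitle

{\hypersetup{linkcolor=black}\tableofcontents}

\section*{Introduction}

Craig's theorem \cite{Cra57} says that an entailment between two formulas passes through a third one, written in the vocabulary they share. Pitts recast this as a property of squares of categories, and proved it for cocomma squares of pretopoi \cite{Pit87}. Using their notion of a fragment of geometric logic \cite{DLY25}, Di Liberti and Ye recently gave the following extension \cite[Thm.~5.0.6]{DLY26}.

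\begin{thm*}[\ref{main}]
Every logic that lies between regular and coherent logic and has an \'etale classifier has the interpolation property.
\end{thm*}

Their argument, the only one we know for the general statement, has four stages. A theory of slicing for doctrines reduces the problem to subterminal objects. A factorisation system built from filter quotients turns it into the stability of t-conservative maps under cocommas. This stability is transferred from pretopoi by means of classifying topoi and a free functor between $2$-categories of algebras. Finally, the case of pretopoi is obtained from Pitts' theorem, or from the Beck--Chevalley theorem for relatively tidy maps \cite{MV00}.

\textbf{Our purpose} is to give a proof that needs none of these stages. Beyond the definitions and basic sheaf theory, it uses two textbook results: the compactness theorem and Deligne's completeness theorem.

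\subsection*{Contributions and structure of the paper}
The natural candidate for an interpolant is a finite disjunction of existential formulas. The difficulty is that a fragment is specified semantically, so it is not clear that this disjunction can be formed in it. Section~\ref{sec:arities} deals with this point. We call $n$ an \emph{arity} of a logic $\mc H$ when, informally, $\mc H$ has $n$-fold disjunctions, and under the hypotheses of the theorem we prove the following.

\begin{prop*}[\ref{generators}]
Every presheaf in a free algebra $\T^{\mc H}\mc A$ is covered by $n$ representables, for some arity $n$ of $\mc H$.
\end{prop*}

Section~\ref{sec:sites} deduces that every algebra is a finitary site whose models are algebra morphisms. Section~\ref{sec:interpolation} then constructs the interpolant. It is a disjunction indexed by a cover, and it exists because the size of a cover is an arity.

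\subsection*{Comments on earlier work}
The new ingredient is Proposition~\ref{generators}. The compactness argument of Section~\ref{sec:interpolation} is Robinson's method of diagrams, in the form familiar from preservation theorems for homomorphisms \cite{CK90} and from the proof of conceptual completeness by Makkai and Reyes \cite[Ch.~7]{MR77}. Van Gool and Marqu\`es \cite{vGM22} use the same method for interpolation in the setting of coherent and intuitionistic hyperdoctrines. Treating regular and coherent structure together through a class of arities is an idea of Shulman \cite{Shu12}. Reading ultraproducts as Kan extensions along flat morphisms is due to Di Liberti \cite{DL22}.

\begin{war*}
Cocommas are understood in the bicategorical sense, topoi are Grothendieck, and small means essentially small. We use the axiom of choice, so our proof, unlike that of \cite{Pit87}, is not constructive.
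\end{war*}

\section{From logics to arities}\label{sec:arities}

We first recall from \cite{DLY25,DLY26} the notions that occur in the theorem. We then determine which disjunctions a logic satisfying its hypotheses can have.

\subsection{A recap on logics and interpolation}

We identify the objects of a small lex category $\mc A$ with the representable presheaves. A lex functor $M:\mc A\to\mc E$ into a topos extends to a lex cocontinuous functor $\wh M:\psh(\mc A)\to\mc E$, and this identifies such functors $M$ with geometric morphisms $\mc E\to\psh(\mc A)$. A $2$-cell between geometric morphisms is a transformation between inverse images.

\begin{defn}[Logics and their doctrines]
A \emph{logic} is a class $\mc H$ of geometric morphisms. A topos $\mc X$ lies in $\WRInj(\mc H)$ if, for each $h:\mc E\to\mc F$ in $\mc H$, every geometric morphism $\mc E\to\mc X$ has a right Kan extension along $h$. A geometric morphism between such topoi lies in $\WRInj(\mc H)$ if it preserves these extensions. The topos $\psh(\mc A)$ always qualifies, the extension of $M$ being $h_*M$.

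The full subcategory $\T\mc A=\T^{\mc H}\mc A$ of $\psh(\mc A)$ consists of those $Y$ whose classifying map $\psh(\mc A)\to\Set[\mathbb O]$ to the object classifier lies in $\WRInj(\mc H)$. Explicitly, there is a map
\begin{equation}\label{comparison}
\wh{h_*M}\,Y\longrightarrow h_*\wh MY,
\end{equation}
natural in $Y$ and the identity on representables, and $Y\in\T\mc A$ when it is invertible for all $h:\mc E\to\mc F$ in $\mc H$ and all lex $M:\mc A\to\mc E$.
\end{defn}

The category $\T\mc A$ contains the representables and is closed under finite limits. With $\T f$ given by left Kan extension, $\T$ is a lax-idempotent (relative) pseudomonad. Thus an \emph{algebra} is a small lex category $\mc A$ for which $\mc A\hookrightarrow\T\mc A$ has a lex left adjoint $\gamma$. A \emph{morphism} of algebras is a lex functor $f$ for which the canonical map $\gamma\circ\T f\Rightarrow f\gamma$ is invertible. With all natural transformations as $2$-cells, these form $\alg(\T)$; see also \cite[\S1.2]{DLTY26}.

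\begin{defn}[Interpolation]
A logic has the \emph{interpolation property} if the following holds for every cocomma square in $\alg(\T)$, with $2$-cell $\alpha:vg\Rightarrow uf$.
\begin{equation}\label{square}
\begin{tikzcd}
\mc C \ar[r,"f"] \ar[d,"g"'] & \mc A \ar[d,"u"]\\
\mc B \ar[r,"v"'] \ar[ur,Rightarrow,shorten <=9pt,shorten >=9pt,"\alpha"] & \mc D
\end{tikzcd}
\end{equation}
Whenever $X\in\mc C$, $b\in\sub(gX)$ and $a\in\sub(fX)$ satisfy $vb\le\alpha_X^*(ua)$, there is $c\in\sub(X)$ with $b\le gc$ and $fc\le a$.
\end{defn}

\begin{defn}[Between regular and coherent]
Regular logic is the class $\Hm$ of those $h$ for which $h_*$ preserves epimorphisms. Coherent logic is the class $\Hf$ of those for which $h_*$ also preserves finite coproducts. Logics are compared by strength: $\mc H$ lies \emph{between} the two if
\[\T^{\Hm}\mc A\subseteq\T^{\mc H}\mc A\subseteq\T^{\Hf}\mc A\]
for all $\mc A$. This holds in particular if $\mc H$ contains $\Hf$ and is contained in $\Hm$.
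\end{defn}

\begin{defn}[\'Etale classifier]
An \emph{\'etale classifier} for $\mc H$ is an \'etale map in $\WRInj(\mc H)$ such that every \'etale map in $\WRInj(\mc H)$ is its pullback along an essentially unique geometric morphism, which again lies in $\WRInj(\mc H)$.
\end{defn}

The generic \'etale map $\Set[\mathbb O]/\mathbb O\to\Set[\mathbb O]$ lies in $\WRInj(\mc H)$, as pointed objects are extended by applying $h_*$. So it and the classifier are pullbacks of each other, and by uniqueness they are equivalent, as noted in \cite[\S4.2]{DLY26}. Having a classifier therefore says that, for every object $R$ of a topos $\mc X$,
\begin{equation}\label{etale}\tag{E}
\text{if $\mc X/R\to\mc X$ lies in $\WRInj(\mc H)$, then so does $R:\mc X\to\Set[\mathbb O]$.}
\end{equation}

\emph{From now on $\mc H$ lies between regular and coherent logic and satisfies \eqref{etale}.}

\subsection{Arities}

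In a topos we say that a family of arrows \emph{covers} if it is jointly epimorphic. The functor $\wh{h_*M}$ preserves covers, so the naturality of \eqref{comparison} gives, for $h\in\mc H$,
\begin{equation}\label{covers}\tag{C}
\text{$h_*\wh M$ preserves every cover whose codomain lies in $\T\mc A$.}
\end{equation}
This also holds for $h\in\Hf$, because $\T\mc A\subseteq\T^{\Hf}\mc A$.

\begin{defn}
An integer $n\ge0$ is an \emph{arity} of $\mc H$ if $h_*$ preserves covers consisting of $n$ arrows, for every $h\in\mc H$.
\end{defn}

\begin{lem}\label{sieves}
An integer $n$ is an arity iff, for every $\mc A$, all sieves generated by $n$ arrows of $\mc A$ belong to $\T\mc A$.
\end{lem}
\begin{proof}
Let $R\subseteq X$ be generated by $n$ arrows $X_i\to X$. At $R$, the map \eqref{comparison} is an inclusion of subobjects of $h_*MX$. If $n$ is an arity, the $h_*MX_i$ cover $h_*\wh MR$, so this inclusion is invertible. Conversely, given a cover in $\mc E$ by $n$ arrows, let $M$ be the inclusion of a small lex subcategory containing it, and apply \eqref{covers} to the sieve it generates.
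\end{proof}

Since $\T^{\Hm}\subseteq\T$, the lemma shows that $1$ is an arity, so each $h_*$ preserves images. If some $n\ge2$ is an arity, then each $h_*$ preserves binary unions (repeat an arrow), and hence every positive integer is an arity. So the set of arities is one of
\[\{1\},\qquad\{0,1\},\qquad\{1,2,3,\dots\},\qquad\{0,1,2,\dots\}.\]
In each case, a sum of arities indexed by an arity is an arity.

\subsection{Disjunction is all or nothing}

\begin{lem}[One disjunction gives all]\label{dichotomy}
If some $Y\in\T\mc A$ is the union of two proper subpresheaves $Y_1,Y_2$, then $2$ is an arity.
\end{lem}
\begin{proof}
We first show that each $h:\mc E\to\mc F$ in $\mc H$ satisfies
\begin{equation}\label{subterminal}
h_*(U_1\cup U_2)=h_*U_1\cup h_*U_2\qquad\text{for all subterminal $U_1,U_2\in\mc E$.}
\end{equation}
Let $\mc P=\{\top,p_1,p_2,p_1\wedge p_2\}$ be the free meet-semilattice on two generators, and let $L:\mc P\to\mc E$ be the lex functor with $Lp_i=U_i$. The functor $F=h_*\wh L$ preserves finite limits and epimorphisms.

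Choose $y_1\in Y(X_1)$ outside $Y_2$ and $y_2\in Y(X_2)$ outside $Y_1$. Let $k:\mc P\to\mc A$ be the diagram of projections between $1,X_1,X_2,X_1\times X_2$, and let $k^*:\psh(\mc A)\to\psh(\mc P)$ be restriction. The elements $y_1,y_2$ give a map $s:p_1+p_2\to k^*Y$. Put $W_i=s^{-1}(k^*Y_i)$. By the choice of $y_2$, the presheaf $W_1$ is empty at $p_2$ and at $\top$, so it maps to $p_1$. Likewise $W_2$ maps to $p_2$.

The functor $\wh Lk^*$ is lex and cocontinuous, so by \eqref{covers} the $Fk^*Y_i$ cover $Fk^*Y$. Pulling back along $Fs$, the $FW_i$ cover $F(p_1+p_2)$, which in turn covers $F(p_1\cup p_2)=h_*(U_1\cup U_2)$. As $FW_i$ maps to $Fp_i=h_*U_i$, this proves \eqref{subterminal}.

Now let $R$ be the sieve generated by two arrows $Z_1,Z_2\to Z$ in any small lex category $\mc B$. A geometric morphism $\mc E\to\psh(\mc B)/R$ is a lex functor $M:\mc B\to\mc E$ with a global element of $\wh MR$. Equivalently, it is a pair $(M,z:1\to MZ)$ such that the fibres of $MZ_1$ and $MZ_2$ over $z$ cover $1$. The $2$-cells are the transformations that respect $z$. Since $h_*$ preserves fibres and images, \eqref{subterminal} shows that $(h_*M,h_*z)$ is again such a pair. By the adjunction $h^*\dashv h_*$, it is the right Kan extension of $(M,z)$ along $h$, and forgetting $z$ preserves this extension. So $\psh(\mc B)/R\to\psh(\mc B)$ lies in $\WRInj(\mc H)$. Then $R\in\T\mc B$ by \eqref{etale}, and Lemma~\ref{sieves} applies.
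\end{proof}

\begin{prop}\label{generators}
Every $Y\in\T\mc A$ is covered by $n$ representables, for some arity $n$.
\end{prop}
\begin{proof}
First, $Y$ is finitely generated. Otherwise, let $(Y_i)_{i\in I}$ be the directed family of its finitely generated subpresheaves, and choose $y_i\in Y(X_i)$ outside $Y_i$. Let $M=(\mc A(X_i,-))_i:\mc A\to\Set^I$, so that $\wh MY=(Y(X_i))_i$. The inclusion $h:\Set^I\to\sh(\beta I)$ into the Stone--\v Cech compactification is in $\Hf$, since the stalks of $h_*$ are ultraproducts. By \eqref{covers}, the $h_*\wh MY_j$ cover $h_*\wh MY$. But at an ultrafilter containing all the sets $\{i:i\ge j\}$, the germ of $(y_i)_i$ lies in none of them, a contradiction.

Let $n$ be the least number of representables covering $Y$. If $n=0$, then \eqref{covers} for the empty cover (with $M$ constant at $1$) gives $h_*0=0$ for all $h\in\mc H$, so $0$ is an arity. We know that $1$ is an arity. If $n\ge2$, then $Y$ is the union of two proper subpresheaves, so $n$ is an arity by Lemma~\ref{dichotomy}.
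\end{proof}

\section{From algebras to sites}\label{sec:sites}

Kan injectivity has now done its work. In this section we make each algebra into a site, and check that its models can be used to test a cocomma.

\subsection{Covers and models}

Let $\mc A$ be an algebra and let $(X_i\to X)$ be a family whose size is an arity. The sieve $R$ it generates lies in $\T\mc A$, and we call the subobject $\gamma R$ of $X$ the \emph{join} of the family. By adjunction, it is the least subobject through which the family factors. The join of a single arrow is its image. Joins are stable under pullback because $\gamma$ is lex. They are preserved by any morphism $f$, because $\T f(R)$ is the sieve generated by the arrows $fX_i\to fX$.

\begin{defn}
A \emph{cover} in an algebra $\mc A$ is a family $(X_i\to X)$ whose size is an arity and which factors through no proper subobject of $X$, that is, whose join is $X$. A \emph{model} of $\mc A$ is a lex functor $\mc A\to\Set$ that sends covers to jointly surjective families.
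\end{defn}

Covers include the isomorphisms and are stable under pullback. They compose, because arities are closed under indexed sums. So they form a pretopology of finite families, and the following classical result applies.

\begin{thm}[Deligne]\label{deligne}
Let a small lex category carry a pretopology whose covers are finite. If a family of arrows into $X$, of any size, is jointly surjective in every model, then it is refined by a cover of $X$.
\end{thm}

This is the statement that the sheaf topos has enough points \cite[IX.11]{MM92}, read through the description of its epimorphic families in \cite[III.7]{MM92}.

\subsection{Models are morphisms}

For an infinite cardinal $\kappa$, let $\mc S_\kappa$ be the category of sets of size at most $\kappa$. It is an algebra with $\gamma Y=Y(1)$, a set which lies in $\mc S_\kappa$ because $Y$ is finitely generated. Any two models take values in a common $\mc S_\kappa$.

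\begin{lem}\label{models}
Every model $M:\mc A\to\mc S_\kappa$ is a morphism of algebras.
\end{lem}
\begin{proof}
We have $\gamma\circ\T M\cong\wh M$ on $\T\mc A$. So we must show, for $Y\in\T\mc A$, that the map $\theta_Y:\wh MY\to M\gamma Y$ induced by the unit $Y\to\gamma Y$ is bijective.

Cover $Y$ by representables $X_i$ as in Proposition~\ref{generators}. If the arrows $X_i\to\gamma Y$ factor through a subobject in $\mc A$, then so does the unit, and by its universal property the subobject is all of $\gamma Y$. Hence these arrows form a cover in $\mc A$, and $\theta_Y$ is surjective.

Suppose that $\theta_Ye=\theta_Ye'$. Lift $e,e'$ to $x\in MX$ and $x'\in MX'$ along maps $X\to Y\leftarrow X'$ from representables, and put $P=X\times_YX'\in\T\mc A$. Since $M\gamma$ is lex, $(x,x')\in M\gamma P$. Since $\theta_P$ is surjective, $(x,x')$ lies in $\wh MP=MX\times_{\wh MY}MX'$. Thus $e=e'$.
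\end{proof}

\section{Interpolation by compactness}\label{sec:interpolation}

We can now prove the theorem. The remarks after the proof discuss its hypotheses and are not used in it.

\subsection{The interpolant}

\begin{thm}[Craig interpolation]\label{main}
Every logic that lies between regular and coherent logic and has an \'etale classifier has the interpolation property.
\end{thm}
\begin{proof}
Take a cocomma square \eqref{square}, an object $X\in\mc C$, and subobjects $b$ of $gX$ and $a$ of $fX$ with $vb\le\alpha_X^*(ua)$. Let $M$ and $N$ be models of $\mc B$ and $\mc A$. By Lemma~\ref{models} and the universal property, any transformation $\tau:Mg\Rightarrow Nf$ is, up to isomorphism, the image of $\alpha$ under a morphism $\mc D\to\mc S_\kappa$ extending $M$ and $N$. Therefore
\begin{equation}\label{semantic}
\tau_X(Mb)\subseteq Na.
\end{equation}

Put $I=\{c\in\sub(X):fc\le a\}$. We claim that \emph{for every model $M$ of $\mc B$ and every $x\in Mb$, there is $c\in I$ with $x\in Mgc$.}

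Since covers are finite, the models of $\mc A$ are those of a first-order theory, with a (possibly empty) sort for each object and a function symbol for each arrow. Add a constant $\dot z$ of sort $fZ$ for each $Z\in\mc C$ and $z\in MgZ$. Add the equation $(fk)(\dot z)=\dot w$ whenever $k$ is an arrow of $\mc C$ with $(Mgk)(z)=w$. A model of the enlarged theory is exactly a pair $(N,\tau)$ as above, so by \eqref{semantic} this theory entails $\dot x\in a$.

By compactness, finitely many of the constants, among them $\dot x$, and finitely many of the equations already entail $\dot x\in a$. They form a finite diagram in the category of elements of $Mg$. As $Mg$ is lex, this diagram has a cone. Let $(Z,z)$ be its vertex and $k:(Z,z)\to(X,x)$ its leg at $\dot x$. For any model $N$ and any $t\in NfZ$, the images of $t$ along the legs satisfy the chosen equations, and so $(Nfk)(t)\in Na$. Thus the monomorphism $(fk)^*a\rightarrowtail fZ$ is surjective in every model. By Theorem~\ref{deligne} a cover factors through it, so it is invertible, and $fk$ factors through $a$. Let $c$ be the image of $k$. Then $fc\le a$, because $f$ preserves images, and $x=(Mgk)(z)\in Mgc$. This proves the claim.

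The claim says that the family $(b\wedge gc\rightarrowtail b)_{c\in I}$ is jointly surjective in every model of $\mc B$. By Theorem~\ref{deligne} there are a cover $(B_i\to b)_{1\le i\le n}$ and elements $c_i\in I$ such that $B_i\to b$ factors through $b\wedge gc_i$. \emph{The number $n$ is an arity, so the join $c=\bigvee_ic_i$ exists in $\mc C$.} The cover factors through $b\wedge gc$, whence $b\le gc$. Finally $fc=\bigvee_ifc_i\le a$.
\end{proof}

\subsection{On the hypotheses}

\begin{rem}[The coherent case]
The \'etale classifier was used only in Lemma~\ref{dichotomy}, to show that $2$ is an arity. For $\Hf$ this is automatic. Its algebras are the pretopoi \cite{DLY25}, so the proof above includes Pitts' theorem.
\end{rem}

\begin{exa}[A doctrine without interpolation]\label{duplication}
It matters that $\T$ comes from a logic. Let $\T'\mc A$ be the closure in $\psh(\mc A)$ of the representables and $1+1$ under finite limits and quotients of equivalence relations. This doctrine appears in \cite[Ex.~5.0.9]{DLY26}, and lies between the exact and the pretopos completion. It also preserves slicing, that is, $\T'(\mc A/X)\simeq\T'\mc A/X$. Indeed, the right side has the closure properties that define the left, and each $Y\to X$ is the pullback of $Y\times X\to X\times X$ along the diagonal.

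Take $\mc P$ as in Lemma~\ref{dichotomy}. For $d,d'\in\mc P$ and $n>0$, a map of copowers $n\cdot d\to m\cdot d'$ exists only if $d\le d'$, and is then just a function $n\to m$. So the finite copowers of representables are closed under the above operations, and they make up $\T'\mc P$. In particular, its subterminals are empty or representable.

Let $\mc K$ be the lex theory of an object $X$ with constants $x_0,x_1,x_2$, and let $j:\mc P\to\mc K$ send $p_i$ to $[x_0=x_i]$. Then $jp_1+jp_2$ is the equaliser of two maps $1+1\rightrightarrows X$, so its support $e=jp_1\cup jp_2$ lies in $\T'\mc K$. Algebra morphisms send $e$ to the least upper bound of the images of $jp_1$ and $jp_2$. Hence $ve\le ue$ in the cocomma of $f=g=\T'j$. An interpolant $c$ would satisfy $fc=e$, which is impossible because $e$ is neither empty nor representable.
\end{exa}

\begin{rem}[Why arities are needed]
By Example~\ref{duplication}, interpolation does not follow from the position of the doctrine and the preservation of slicing alone. One must exclude unions that exist in one algebra but not in another. As far as we can see, the transfer argument in \cite[Prop.~5.0.3]{DLY26} tacitly relies on such a fact too. Proposition~\ref{generators} supplies it.
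\end{rem}

\end{document}
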